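\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf E}
\newcommand{\p}[1]{\mathbf P\left\{#1\right\}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}
\newcommand{\eqd}{\stackrel{\mathrm{def}}{=}}
\newcommand{\inlaw}{\stackrel{d}{\to}}
\newcommand{\esc}{\rightsquigarrow}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\Tri}{\mathbb T}
\newcommand{\Sq}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}

\title{$k$-cut on planar lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fluctuations of the $k$-cut number of a box of $N$ nodes in a planar lattice, rooted at its boundary. They are not Gaussian, and they exceed $\sqrt N$ by a power of $N$. On the triangular lattice the variance is $N^{55/48+o(1)}$, and the rescaled $k$-cut number converges in distribution to a limit $\cW$ which does not depend on $k$. We represent $\cW$ in terms of near-critical percolation and show that its upper and lower tails have exponents $96/41$ and $48/41$. For edge cuts on the square lattice we find the order of the variance and prove that no subsequential limit is infinitely divisible. All results include the classical case $k=1$. They also give the limit law for the volume of water retained by a random surface.
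\end{abstract}

\section{Introduction and main results}

\subsection{The $k$-cut number of a graph}

Fix an integer $k\ge1$ and a finite connected graph $\mathbb G$ with a distinguished node, the \emph{root}. Consider the following attack on $\mathbb G$.
\begin{enumerate}
\item Pick a uniformly random non-root node in the component of the root and cut it once.
\item Delete this node if it has now received $k$ cuts.
\item Repeat until the root is isolated.
\end{enumerate}
The number of cuts made is the \emph{$k$-cut number} $\cK(\mathbb G)$. In the edge version one cuts edges instead. For $k=1$ this is the model of Meir and Moon \cite{MM}. Cai, Devroye, Holmgren and Skerman \cite{CDHS} defined it for every $k$ and every rooted graph, as a measure of the resilience of a network. (Their node version allows the root to be cut as well. We treat that variant in Section~\ref{sec:ext}.)

For trees the model is well understood. There are limit laws for paths \cite{CDHS} and for conditioned Galton--Watson trees \cite{J06,BCH,Wang}. In trees of logarithmic height the number of cuts is concentrated, with $1$-stable or closely related infinitely divisible fluctuations; see \cite{DIMR,H11} for $k=1$ and \cite{CH} for complete binary trees and general $k$. These results use the fact that each node has a unique path to the root, which turns cuts into records.

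Much less is known for networks with many cycles. In \cite{CDHS} a general graph is bounded between the path and the complete graph, and graphs made of a few long paths are treated. Burghart \cite{Bu} relates a variant of the model on general graphs to site percolation. We know of no earlier result on the fluctuations of the number of cuts in a lattice, even for $k=1$.

\subsection{Alarm clocks and percolation}

As in \cite{CDHS}, give each node $v$ an alarm clock which rings at the points of a Poisson process of rate one. If we cut $v$ whenever it rings while in the component of the root, we obtain the procedure above. Let $G_{k,v}$ be the time of the $k$-th ring, and let
\[
\varphi_k(t)\eqd\p{\mathrm{Gamma}(k)>t},\qquad U_v\eqd\varphi_k(G_{k,v}).
\]
The labels $U_v$ are independent and uniform on $[0,1]$. Call $v$ \emph{open at level $p$} if $U_v<p$, and let $M(p)$ be the number of non-root nodes joined to the root by a path of such nodes. At time $t$, cuts occur at rate $M(\varphi_k(t))$.

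Suppose there are $N$ non-root nodes. The number of cuts minus its compensator is a martingale with quadratic variation at most $kN$. (For trees this device appears in \cite{BM}.) By the Burkholder--Davis--Gundy inequality, for every $q\ge1$,
\begin{equation}\label{eq:mart}
\Big\|\cK(\mathbb G)-\int_0^\infty M(\varphi_k(t))\dd t\Big\|_q\le C_q\sqrt{kN}.
\end{equation}
So we must study a percolation cluster through its whole phase transition.

\subsection{The $k$-cut number of a planar lattice}

We consider two lattices. The first is the triangular lattice $\Tri$ with unit edges. The second is the line graph $\Sq$ of $\mathbb Z^2$, whose nodes are placed at the midpoints of the edges of $\mathbb Z^2$. Both have site percolation threshold $1/2$. We use the maximum norm $|\cdot|$, and $B(z,r)$ is the set of nodes at distance less than $r$ from $z$.

Let $\Lambda_n\eqd B(0,n)$ and $N\eqd|\Lambda_n|\asymp n^2$. Merge all nodes outside $\Lambda_n$ into a root, and let $\cK_n$ be the $k$-cut number of the resulting graph. On $\Sq$, this is the number of \emph{edge} cuts needed to isolate the boundary of the square grid $\{-n,\dots,n\}^2$.

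For $v\in S$, write $v\esc S^c$ if an open path in $S$ leads from $v$ to a node with a neighbour outside $S$. Let $\theta(p)$ be the probability that a given node is in an infinite open cluster at level $p$. At level $1/2$, let $\pi_1(r)$ be the probability that $v\esc B(v,r)^c$. Let $\pi_4(r)$ be the probability of four arms, alternately open and closed, from $v$ to distance $r$. With $t_k$ the median of $\mathrm{Gamma}(k)$, put
\[
a(r)\eqd\frac{\pi_1(r)}{\pi_4(r)},\qquad
\kappa_k\eqd\int_0^{t_k}\theta(\varphi_k(t))\dd t,\qquad
w_k\eqd\frac{(k-1)!\,\ee^{t_k}}{t_k^{k-1}}.
\]

\begin{theorem}\label{thm:mom}
On both lattices, for every fixed $k\ge1$, as $n\to\infty$,
\[
\E\cK_n-\kappa_kN\asymp a(n),\qquad \Var(\cK_n)\asymp a(n)^2 .
\]
There is a constant $c>0$ such that $\Var(\cK_n)\ge N^{1+c}$ for large $n$. On the triangular lattice, $\Var(\cK_n)=N^{55/48+o(1)}$.
\end{theorem}

To describe the limit we use the near-critical scaling limit of percolation on $\Tri$, due to Garban, Pete and Schramm \cite{GPS18}. It is an increasing family of continuum configurations $\omega(\lambda)$, $\lambda\in\mathbb R$. In Section~\ref{sec:limit} we construct, for almost every $\lambda$, the mass $\mu(\lambda)$ of the part of $[-1,1]^2$ that is joined to the boundary in $\omega(\lambda)$.

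\begin{theorem}\label{thm:limit}
On the triangular lattice, there is a constant $\vartheta>0$ such that for every fixed $k\ge1$,
\[
\frac{\cK_n-\kappa_kN}{w_k\,a(n)}\inlaw
\cW\eqd\frac12\int_{-\infty}^{\infty}\Big(\mu(\lambda)-\vartheta\max(\lambda,0)^{5/36}\Big)\dd\lambda .
\]
The integral converges absolutely in $L^2$, and all moments converge.
\end{theorem}

\begin{theorem}\label{thm:tail}
\begin{enumerate}[(i)]
\item As $y\to\infty$,
\[
-\log\p{\cW>y}\asymp y^{96/41},\qquad -\log\p{\cW<-y}\asymp y^{48/41}.
\]
\item On both lattices the variables $(\cK_n-\kappa_kN)/a(n)$ are tight, and no subsequential limit is infinitely divisible. In particular, none is constant, normal or stable.
\end{enumerate}
\end{theorem}

\begin{remark}
At a fixed supercritical level, cluster sizes in a box have Gaussian fluctuations of order $\sqrt N$ \cite{Pen}. So does the weight of the minimal spanning tree \cite{KL}, although it too integrates over all levels. The $k$-cut number behaves differently. The critical window has width $1/(n^2\pi_4(n))$, and inside it $M(p)$ fluctuates by $n^2\pi_1(n)$. The product of the two is $a(n)$. We show that this short period of the attack outweighs everything else.
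\end{remark}

\begin{remark}
We build on Kesten's scaling relations \cite{K87}, which were applied to cluster sizes in a box in \cite{BCKS}. The construction of $\mu(\lambda)$ adapts the second moment method used for critical cluster measures in \cite{GPS13}. On the square lattice we also need two inequalities between arm probabilities. One is due to Garban \cite[Appendix B]{SS}, and the other to Radhakrishnan and Tassion \cite{RT} and Gassmann and Manolescu \cite{GM}.
\end{remark}

Section~\ref{sec:mom} proves Theorem~\ref{thm:mom} together with tail bounds for finite $n$. Section~\ref{sec:limit} proves Theorems~\ref{thm:limit} and~\ref{thm:tail}. Section~\ref{sec:ext} gives two extensions and the remaining questions. Section~\ref{sec:aux} collects four percolation lemmas, whose proofs use only the known facts listed in Sections~\ref{sec:facts} and~\ref{sec:nc}.

\section{The moments}\label{sec:mom}

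\subsection{Known facts}\label{sec:facts}

The letters $c$ and $C$ denote positive constants which may change from line to line. We write $\iv{\cdot}$ for the indicator of a statement. On $\Sq$, a closed path means a path of the dual of $\mathbb Z^2$ which crosses only closed edges.

For $B\subset S$, write $B\esc S^c$ if an open path in $S\setminus B$ leads from a neighbour of $B$ to a node with a neighbour outside $S$. Let $\pi_1^p(R)$ and $\pi_1^p(r,R)$ be the probabilities of $v\esc B(v,R)^c$ and $B(v,r)\esc B(v,R)^c$ at level $p$. Let $\pi_j(r,R)$ be the probability at level $1/2$ that $j$ alternating arms cross $B(v,R)\setminus B(v,r)$. As usual, an arm probability is set to one when the radii are too small for the event to make sense. Put
\[
\sigma(r)\eqd r^2\pi_1(r),\qquad \delta(r)\eqd\frac1{r^2\pi_4(r)},\qquad\text{so that}\quad a(r)=\sigma(r)\delta(r).
\]

Let $L(p)\ge1$ be Kesten's correlation length. It is infinite at $p=1/2$, monotone on either side of $1/2$, and bounded away from any neighbourhood of $1/2$. The following facts hold on both lattices for $1\le r\le R$; see \cite{K87} and \cite{No}.
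\begin{enumerate}[(P1)]
\item If $p\in[1/4,3/4]$ and $C\le r\le L(p)$, an $r\times3r$ rectangle has an open crossing in the long direction with probability at least $c$, and likewise a closed one. Hence, for such $p$ and $R\le L(p)$, the probability that $B(v,R)\setminus B(v,r)$ contains no open circuit around $v$ is at most $C(r/R)^c$.
\item $\pi_j(R)\asymp\pi_j(r)\pi_j(r,R)$ for $j=1,4$. Moreover
\[
c(r/R)^{1/2}\le\pi_1(r,R)\le C(r/R)^c,\qquad \pi_4(r,R)\ge c(r/R)^{2-c}.
\]
\item If $R\le L(p)$, then $\pi_1^p(R)\le C\pi_1(R)$ and $\pi_1^p(r,R)\le C\pi_1(r,R)$. The reverse inequalities hold when also $p\in[1/4,3/4]$.
\item $|p-1/2|\asymp\delta(L(p))$ for $p\ne1/2$. Also $\theta(p)\asymp\pi_1(L(p))$ for $p>1/2$, and $\theta(p)=0$ for $p\le1/2$.
\item If $r\ge L(p)$ and $Q$ is a square of side $r$, the probability that some $v\in Q$ lies in a finite open cluster and satisfies $v\esc B(v,r)^c$ is at most $C\ee^{-cr/L(p)}$.
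\end{enumerate}
In (P1) and (P3), $L(p)$ may be replaced by any fixed multiple of it, at the cost of the constants.

By (P2), $c(r/R)^2\le\delta(R)/\delta(r)\le C(r/R)^c$. So (P4) gives, for each $A>0$,
\begin{equation}\label{eq:window}
\begin{aligned}
L(p)\ge r&\ \Longrightarrow\ |p-\tfrac12|\le C\delta(r),\\
|p-\tfrac12|\le A\delta(r)&\ \Longrightarrow\ L(p)\ge c_Ar,\\
|p-\tfrac12|\ge A\delta(r)&\ \Longrightarrow\ L(p)\le C_Ar.
\end{aligned}
\end{equation}
On $\Tri$ the exponents are known \cite{LSW,SW}, and there is a ratio limit theorem \cite[Section 4.5]{GPS13}: for fixed $x>0$,
\begin{equation}\label{eq:ratio}
\frac{\pi_1(n/x)}{\pi_1(n)}\to x^{5/48},\qquad \frac{\pi_4(n/x)}{\pi_4(n)}\to x^{5/4}.
\end{equation}
In particular $a(n)=n^{55/48+o(1)}$ on $\Tri$. On both lattices, Lemma~\ref{lem:growth} and (P2) give
\begin{equation}\label{eq:growth}
\frac{a(r)}r\le C\Big(\frac rR\Big)^c\,\frac{a(R)}R,\qquad\text{and so}\qquad a(n)\ge c\,n^{1+c}.
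\end{equation}

\subsection{The root component at a fixed level}

In this section we prove a concentration bound for $M(p)$ which is uniform in $p$. Let
\[
\ell(p)\eqd\min\{L(p),n\},\qquad \Delta(p)\eqd\frac{n}{\ell(p)}\,\sigma(\ell(p)).
\]

\begin{proposition}\label{pro:fixed}
For all $n$ and $p\in(0,1)$, we have $0\le\E M(p)-N\theta(p)\le C\Delta(p)$ and
\begin{equation}\label{eq:mgf}
\log\E\,\ee^{s(M(p)-\E M(p))}\le Cs^2\Delta(p)^2\qquad\text{for}\quad-\frac c{\Delta(p)}\le s\le\frac c{\sigma(\ell(p))}.
\end{equation}
In particular $\|M(p)-N\theta(p)\|_q\le Cq\Delta(p)$ for all $q\ge1$.
\end{proposition}

The two ends of the range of $s$ are different. This is the source of the two tail exponents.

All sums over $v$ below are restricted to $\Lambda_n$. Let $d(v)\eqd n-|v|$ and
\[
X_v\eqd\iv{v\esc\Lambda_n^c},\qquad X_v^r\eqd\iv{v\esc(B(v,r)\cap\Lambda_n)^c}.
\]
Then $M(p)=\sum_vX_v$. The variable $X_v^r$ depends only on the nodes of $B(v,r)$, is non-increasing in $r$, and equals $X_v$ for $r\ge2n$.

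An \emph{$r$-block} is a half-open cell of the grid $r\mathbb Z^2$. Suppose that for each $r$-block $Q$, a variable $Z_Q$ depends only on nodes within distance $2r$ of $Q$. The blocks split into $36$ classes, within each of which the $Z_Q$ are independent. By H\"older's inequality,
\begin{equation}\label{eq:colour}
\log\E\,\ee^{s\sum_QZ_Q}\le\frac1{36}\sum_Q\log\E\,\ee^{36sZ_Q}.
\end{equation}

\begin{lemma}\label{lem:block}
Let $Q$ be an $r$-block with $r\ge1$, and let $L=L(p)$.
\begin{enumerate}[(i)]
\item If $r\le L$, then $W\eqd\sum_{v\in Q}X_v^r$ satisfies $\|W\|_q\le Cq\sigma(r)$ for all $q\ge1$. Hence $\log\E\,\ee^{s(W-\E W)}\le Cs^2\sigma(r)^2$ for $|s|\le c/\sigma(r)$.
\item If $r\ge L$, let $Y$ count the nodes $v\in Q\cap\Lambda_n$ which lie in a finite open cluster and satisfy $v\esc B(v,r)^c$. Then
\[
\E\big[Y^2\ee^{sY}\big]\le C\sigma(L)^2\ee^{-cr/L}\qquad\text{for}\quad0\le s\le\frac{cL}{r\sigma(L)}.
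\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{lem:count} handles the nodes with $d(v)\ge r$. There are $O(r)=O(\sigma(r))$ nodes in $Q$ with $d(v)<1$. For $u=1,2,4,\dots$ below $r$, the nodes of $Q$ with $u\le d(v)<2u$ are covered by $O(r/u)$ squares of side $u$. For these nodes $X_v^r\le\iv{v\esc B(v,u)^c}$. By Lemma~\ref{lem:count} and (P2), their total contribution has $L^q$ norm at most
\[
Cq\sum_u\frac ru\,\sigma(u)\le Cq\,\sigma(r)\sum_u(u/r)^{1/2}\le Cq\,\sigma(r).
\]

(ii) We have $Y\le W'$, where $W'$ is the sum of the variables in (i) over the $O((r/L)^2)$ $L$-blocks that meet $Q$. By (i) and \eqref{eq:colour}, for $0\le s\le c/\sigma(L)$,
\[
\|W'\|_8\le C(r/L)^2\sigma(L),\qquad \log\E\,\ee^{2sW'}\le Cs(r/L)^2\sigma(L).
\]
By H\"older's inequality,
$\E[Y^2\ee^{sY}]\le\p{Y>0}^{1/4}\|W'\|_8^2\,(\E\,\ee^{2sW'})^{1/2}$.
By (P5) the first factor is at most $C\ee^{-cr/L}$. It absorbs the third factor, and the powers of $r/L$, if $sr\sigma(L)/L$ is at most a small constant.
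\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:fixed}]
We drop $p$ from the notation. A node of an infinite cluster has $X_v=1$, so $\E M\ge N\theta$. If $L\ge n$, then $M\le\sum_vX_v^n$ and Lemma~\ref{lem:block}(i) gives $\|M\|_q\le Cq\sigma(n)$, which implies all claims. Assume now that $L<n$.

The difference $\E X_v-\theta$ is the probability that $X_v=1$ and the cluster of $v$ is finite. The nodes with $d(v)<L$ are covered by $O(n/L)$ $L$-blocks, and contribute $O(\Delta)$ by Lemma~\ref{lem:block}(i). For $r=L,2L,4L,\dots$, the nodes with $r\le d(v)<2r$ are covered by $O(n/r)$ $r$-blocks, and contribute $O(\Delta\ee^{-cr/L})$ by Lemma~\ref{lem:block}(ii). This proves the first claim.

Let $r$ run through the numbers $L,2L,4L,\dots$ that are less than $2n$, and write
\[
M=T_0-\sum_rT_r,\qquad T_0\eqd\sum_vX_v^L,\qquad T_r\eqd\sum_v\big(X_v^r-X_v^{2r}\big).
\]
By Lemma~\ref{lem:block}(i) and \eqref{eq:colour},
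\begin{equation}\label{eq:T0}
\log\E\,\ee^{s(T_0-\E T_0)}\le Cs^2\Delta^2\qquad\text{for}\quad|s|\le c/\sigma(L).
\end{equation}
If $X_v^r-X_v^{2r}=1$, then $X_v=0$ and $v\esc B(v,r)^c$. So the contribution $Z$ of one $r$-block to $T_r$ lies between $0$ and the variable $Y$ of Lemma~\ref{lem:block}(ii). For every $Z\ge0$ and every real $s$,
\[
\log\E\,\ee^{s(Z-\E Z)}\le\E\big[\ee^{sZ}-1-sZ\big]\le\frac{s^2}2\,\E\big[Z^2\ee^{\max(s,0)Z}\big].
\]
At most $C(n/L)^2$ blocks contribute to $T_r$. Hence \eqref{eq:colour} gives
\begin{equation}\label{eq:Tr}
\log\E\,\ee^{s(T_r-\E T_r)}\le Cs^2\Delta^2\ee^{-cr/L}\qquad\text{for}\quad-\infty<s\le\frac{cL}{r\sigma(L)}.
\end{equation}

Apply H\"older's inequality with weight $1/2$ for $T_0$ and weights $\beta_r\eqd(L/r+r/n)/12$ for the $T_r$. These weights sum to at most one. For $s$ in the range \eqref{eq:mgf} we need \eqref{eq:T0} at $2s$ and \eqref{eq:Tr} at $-s/\beta_r$. The latter is allowed for all $s\ge0$. For $-c/\Delta\le s<0$ it is allowed if $c$ is small, because
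\[
\frac{|s|}{\beta_r}\le\frac{12cn}{r\Delta}=\frac{12cL}{r\sigma(L)}.
\]
We obtain the bound $Cs^2\Delta^2(1+\sum_r\beta_r^{-1}\ee^{-cr/L})$. Since $\beta_r^{-1}\le12r/L$, this proves \eqref{eq:mgf}. The last claim follows by taking $s=\pm c/\Delta$.
\end{proof}

\subsection{The expectation}

We first integrate $\Delta$. By \eqref{eq:window}, the set where $L(p)\ge r$ has measure at most $C\delta(r)$. Split according to $r\le L(p)<2r$ with $r=1,2,4,\dots$, and use \eqref{eq:growth}. For $1\le m\le n$ this gives
\begin{equation}\label{eq:intDelta}
\int_{\{L(p)\le m\}}\Delta(p)\dd p\le Cn\sum_{r\le m}\frac{a(r)}r\le C\,\frac nm\,a(m)\le C\Big(\frac mn\Big)^ca(n).
\end{equation}
The set where $L(p)>n$ contributes at most $C\sigma(n)\delta(n)$. So $\int_0^1\Delta(p)\dd p\le Ca(n)$. Define
\[
S_n\eqd\int_0^1\big(M(p)-N\theta(p)\big)\dd p .
\]
The law of $S_n$ does not involve $k$. By Proposition~\ref{pro:fixed},
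\begin{equation}\label{eq:Sq}
\|S_n\|_q\le Cq\,a(n)\qquad(q\ge1).
\end{equation}

\begin{lemma}\label{lem:reduce}
For fixed $k$ and $q$, we have $\|\cK_n-\kappa_kN-w_kS_n\|_q=o(a(n))$.
\end{lemma}

\begin{proof}
Let $w(p)\eqd-(\varphi_k^{-1})'(p)$. This function is continuous on $(0,1)$ and integrable near $1$, and $w(1/2)=w_k$. By \eqref{eq:mart} and the substitution $p=\varphi_k(t)$, the norm in question is at most
\[
O(n)+\int_0^1|w(p)-w_k|\;\|M(p)-N\theta(p)\|_q\dd p .
\]
For $p\le1/4$, monotonicity and (P5) give $\E X_v\le Cp\,\ee^{-cd(v)}$. Hence $\|M(p)\|_q\le C_qnp^{1/q}$. This range contributes $O(n)$, since $\int_0^\infty\varphi_k(t)^{1/q}\dd t<\infty$.

Fix a small $\eta>0$. For $p>1/4$ with $|p-1/2|>\eta$ we have $\Delta(p)\le C_\eta n$, so this range also contributes $O(n)$. The remaining range contributes at most $Cq\,a(n)\sup_{|p-1/2|\le\eta}|w(p)-w_k|$. Since $n=o(a(n))$ by \eqref{eq:growth}, we may let $n\to\infty$ and then $\eta\to0$.
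\end{proof}

For $1/2-\delta(n)\le p\le1/2$ we have $\theta(p)=0$ and $\E M(p)\ge N\pi_1^p(2n)\ge c\sigma(n)$. For all other $p$ we have $\E M(p)\ge N\theta(p)$. Together with \eqref{eq:Sq}, this shows that
\begin{equation}\label{eq:mean}
\E S_n\asymp a(n).
\end{equation}

\subsection{The tails and the variance}

Let $\bar S\eqd S_n-\E S_n$. For $1\le m\le n$ put
\[
x\eqd n/m,\qquad b\eqd x^2a(m)=n^2\pi_1(m)\delta(m).
\]
By (P2) and \eqref{eq:growth},
\begin{equation}\label{eq:b}
c\,x^c\le b/a(n)\le Cx^{1-c}.
\end{equation}

\begin{proposition}\label{pro:tail}
There are constants $m_0$ and $x_0$ such that, whenever $m\ge m_0$ and $x\ge x_0$,
\begin{align*}
\p{\bar S\ge Cb}&\le\ee^{-x^2},&\p{\bar S\ge cb}&\ge\ee^{-Cx^2},\\
\p{\bar S\le-Cb}&\le\ee^{-x},&\p{\bar S\le-cb}&\ge\ee^{-Cx}.
\end{align*}
\end{proposition}

\begin{proof}
\emph{Upper bounds.} Let $I\eqd\{p:L(p)>m\}$, which has measure at most $C\delta(m)$. Write $\bar S=S'+S''$, where $S'$ and $S''$ are the integrals of $M(p)-\E M(p)$ over $I^c$ and $I$.

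Let $D\eqd\int_{I^c}\Delta(p)\dd p$. Then $D\le Cxa(m)$ by \eqref{eq:intDelta}. On $I^c$ we have $\Delta(p)/\sigma(\ell(p))\ge x$. So \eqref{eq:mgf} and Jensen's inequality for the probability density $\Delta(p)/D$ on $I^c$ give
\begin{equation}\label{eq:Sprime}
\log\E\,\ee^{sS'}\le C(sD)^2\qquad\text{for}\quad-c\le sD\le cx.
\end{equation}
For $p\in I$ we use $M(p)\le\sum_vX_v^m$. By Lemma~\ref{lem:block}(i) and \eqref{eq:colour},
\[
\E M(p)\le Cx^2\sigma(m),\qquad\log\E\,\ee^{cM(p)/\sigma(m)}\le Cx^2 .
\]
The first bound gives $S''\ge-Cb$. The second, with Jensen's inequality on $I$, gives $\log\E\,\ee^{cS''/a(m)}\le Cx^2$.

Now take $s=c/a(m)$ in \eqref{eq:Sprime} and use the Cauchy--Schwarz inequality. We get $\log\E\,\ee^{c\bar S/a(m)}\le Cx^2$ for a smaller $c$, and Markov's inequality bounds the upper tail. Taking $s=-c/(xa(m))$ in \eqref{eq:Sprime} gives $\p{S'\le-Cb}\le\ee^{-x}$, which bounds the lower tail.

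\emph{Lower bounds.} Let $p^\pm\eqd1/2\pm\delta(m)$. By \eqref{eq:window}, (P1) and (P3) apply at scale $m$ for $p\in[p^-,p^+]$.

Let $F_-$ be the event that at level $p^+$ there is a closed circuit in $\Lambda_n$ which surrounds all nodes with $d(v)\ge2m$. Such a circuit can be built from $O(x)$ rectangle crossings, so $\p{F_-}\ge\ee^{-Cx}$ by Harris's inequality. The same inequality shows that conditioning on $F_-$ does not increase $\E X_v$, for any node and any level. On $F_-$ we have $X_v=0$ whenever $d(v)\ge2m$ and $p\le p^+$. By (P4) and \eqref{eq:window}, $\theta(p)\ge c\pi_1(m)$ on the upper half of $[1/2,p^+]$. Hence
\[
\E[\bar S\mid F_-]\le-cn^2\int_{1/2}^{p^+}\theta(p)\dd p\le-cb .
\]

Let $F_+$ be the event that at level $p^-$, every $m\times3m$ and $3m\times m$ rectangle with corners in $m\mathbb Z^2$ and within distance $3m$ of $\Lambda_n$ has a long open crossing. Then $\p{F_+}\ge\ee^{-Cx^2}$. These crossings form a connected net which leaves $\Lambda_n$ and contains a circuit around each $m$-block meeting $\Lambda_n$. So on $F_+$ we have $X_v\ge\iv{v\esc B(v,3m)^c}$ at every level $p\ge p^-$. For $p\in[p^-,1/2]$, Harris's inequality gives
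\[
\E[M(p)\mid F_+]\ge cn^2\pi_1(m),\qquad\text{while}\qquad\E M(p)\le C\sigma(n)\le Cx^{-c}n^2\pi_1(m).
\]
At other levels, conditioning on $F_+$ does not decrease $\E M(p)$. Thus $\E[\bar S\mid F_+]\ge cb$ if $x_0$ is large.

Finally, suppose that $\E[Z\mid F]\ge y>0$. Then $\E[Z\iv{Z\ge y/2}]\ge y\,\p F/2$. By the Cauchy--Schwarz inequality,
\[
\p{Z\ge y/2}\ge\frac{y^2\,\p F^2}{4\,\E Z^2}.
\]
Apply this with $Z=\pm\bar S$, $F=F_\pm$ and $y=cb$. By \eqref{eq:Sq} and \eqref{eq:b} we have $y^2\ge c\,\E Z^2$, and both lower bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mom}]
Proposition~\ref{pro:tail} with $x=x_0$ gives $\Var(S_n)\ge c\,a(n)^2$, and \eqref{eq:Sq} gives the reverse bound. By Lemma~\ref{lem:reduce}, these estimates and \eqref{eq:mean} transfer to $\cK_n$. The last two claims follow from \eqref{eq:growth} and \eqref{eq:ratio}.
\end{proof}

\section{Convergence to the limit distribution}\label{sec:limit}

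By Lemma~\ref{lem:reduce}, it suffices to find the limit of $S_n/a(n)$. Until Section~\ref{sec:tailproof} the lattice is $\Tri$. The idea is to replace the size of the root component by the size of its $\varepsilon n$-neighbourhood, which can be read from the scaling limit.

\subsection{The near-critical ensemble}\label{sec:nc}

Let
\[
p_n(\lambda)\eqd\begin{cases}\frac12\ee^{\lambda\delta(n)}&(\lambda\le0),\\[2pt]1-\frac12\ee^{-\lambda\delta(n)}&(\lambda>0).\end{cases}
\]
A \emph{quad} is a topological rectangle with two marked opposite sides. Draw the nodes as hexagons and scale the plane by $1/n$. Let $\omega_n(\lambda)$ be the set of quads in which open hexagons at level $p_n(\lambda)$ join the marked sides. This is an element of the compact space of Schramm and Smirnov \cite{SS}.

The main theorem of \cite{GPS18} states that the process $\omega_n(\cdot)$ converges in law, in the Skorokhod topology, to a process $\omega(\cdot)$. (We take $\pi_4$ with the convention of that paper, so that $\delta(n)$ is their rate $r(1/n)$.) By Skorokhod's representation theorem we may assume that the convergence is almost sure, with a separate family of labels for each $n$. Then $\omega_n(\lambda)\to\omega(\lambda)$ almost surely for all $\lambda$ outside a countable set. We call these $\lambda$ \emph{regular}. By the definition of the topology, the convergence implies the following.
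\begin{enumerate}
\item[(T)] A quad which belongs to infinitely many $\omega_n(\lambda)$ belongs to $\omega(\lambda)$. If a quad belongs to $\omega(\lambda)$, then each of its neighbourhoods in the uniform metric meets $\omega_n(\lambda)$ for all large $n$.
\end{enumerate}

We need two more known facts. They hold for $p\in[1/4,3/4]$ and $r\le R\le AL(p)$, with constants depending on $A$.
\begin{enumerate}
\item[(P6)] Three arms (closed, open, closed) cross a half-annulus with radii $r$ and $R$ with probability at most $C(r/R)^2$. Six arms (open, open, closed, open, open, closed) cross an annulus with these radii with probability at most $C(r/R)^{2+c}$. These are the universal exponents of \cite[Section 5.2]{No}, combined with Reimer's inequality.
\item[(P7)] $\frac{\mathrm d}{\mathrm dp}\log\pi_1^p(R)\le C/\delta(R)$; see \cite{K87} and \cite[Lecture 6]{We}.
\end{enumerate}

The main step is the following.

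\begin{proposition}\label{pro:mass}
Let $\lambda$ be regular and $T\in\mathbb N$. Let $M_T$ be the number of nodes $v\in\Lambda_{Tn}$ with $v\esc\Lambda_{Tn}^c$ at level $p_n(\lambda)$. Then $M_T/\sigma(n)$ converges in $L^2$ to a random variable $\mu_T(\lambda)$, which is a function of $\omega(\lambda)$.
\end{proposition}

We define $\mu(\lambda)\eqd\mu_1(\lambda)$.

\subsection{Proof of Proposition~\ref{pro:mass}}

Let $p=p_n(\lambda)$ and $\Lambda=\Lambda_{Tn}$. Constants may depend on $\lambda$ and $T$. By \eqref{eq:window}, $L(p)\ge cn$. So Lemma~\ref{lem:block}(i) gives $\|M_T\|_2\le C\sigma(n)$.

Fix a small $\varepsilon>0$, let $n$ be large, and put
\[
r=\varepsilon n,\qquad R=\varepsilon^{5/6}n,\qquad R'=\varepsilon^{2/3}n,\qquad h=\frac{\pi_1^p(n)}{\pi_1^p(r,n)}.
\]
Then $h\le\pi_1^p(r)\le C\varepsilon^{-1/2}\pi_1(n)$. Let $V$ be the set of nodes with $|v|\le Tn-2R'$. For $v\in V$ let
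\[
X_v=\iv{v\esc\Lambda^c},\qquad Y_v=\iv{B(v,r)\esc\Lambda^c}.
\]

\begin{lemma}\label{lem:mink}
We have $\big\|M_T-h\sum_{v\in V}Y_v\big\|_2\le C\varepsilon^c\sigma(n)$.
\end{lemma}

\begin{proof}
Let $u,v\in V$ with $|u-v|\ge3R'$, and let $G$ be either $X_v$ or $Y_v$. We claim that
\begin{equation}\label{eq:swap}
\E[X_uG]=(1+O(\varepsilon^c))\,h\,\E[Y_uG].
\end{equation}
Let $\mathcal O$ be the event that $B(u,R')\setminus B(u,R)$ contains an open circuit around $u$. By (P1) and Harris's inequality, restricting either expectation to $\mathcal O$ changes it by a factor $1+O(\varepsilon^c)$.

On $\mathcal O$, condition on the outermost such circuit $\gamma$ and on all nodes outside its interior $S$. The states of the nodes in $S$ are still independent with parameter $p$. The value of $G$ is determined, because a path entering $S$ can be rerouted along $\gamma$. If $\gamma$ is not joined to $\Lambda^c$, then $X_u=Y_u=0$. Otherwise $X_u=\iv{u\esc S^c}$ and $Y_u=\iv{B(u,r)\esc S^c}$. By Lemma~\ref{lem:ratio}, applied to $S$ and to $B(u,n)$, the ratio of the probabilities of these two events is $(1+O(\varepsilon^c))h$. This proves \eqref{eq:swap}.

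Let $D_v=X_v-hY_v$. By \eqref{eq:swap} and its version with $u$ and $v$ exchanged, the four terms of $\E[D_uD_v]$ agree, apart from their signs, up to factors $1+O(\varepsilon^c)$. So $\E[D_uD_v]\le C\varepsilon^c\,\E[X_uX_v]$. The sum over all such pairs is at most $C\varepsilon^c\sigma(n)^2$.

For $|u-v|<3R'$ we use $D_uD_v\le X_uX_v+h^2$. By Lemma~\ref{lem:block}(i) for $R'$-blocks and by (P2), these pairs contribute at most
\[
C(n/R')^2\sigma(R')^2+Ch^2n^2R'^2\le C\varepsilon^{1/3}\sigma(n)^2 .
\]
Finally, the contribution of $\Lambda\setminus V$ to $M_T$ has $L^2$ norm at most $C(n/R')\sigma(R')\le C\varepsilon^{1/3}\sigma(n)$.
\end{proof}

It remains to show that for fixed $\varepsilon$, both $n^{-2}\sum_{v\in V}Y_v$ and $h/\pi_1(n)$ converge. Indeed, Lemma~\ref{lem:mink} then shows that $M_T/\sigma(n)$ is a Cauchy sequence in $L^2$.

Let $v_n(z)$ be the node whose hexagon contains $nz$. Up to $o(1)$, the sum $n^{-2}\sum_{v\in V}Y_v$ is a constant times the integral of $Y_{v_n(z)}$ over $|z|<T-2\varepsilon^{2/3}$. For each $z$ and $s>0$, the variable $Y_{v_n(z)}$ eventually lies between the indicators of the events $E_n(s)$ and $E_n(-s)$ of Lemma~\ref{lem:annulus}. By that lemma it converges in probability to a function of $\omega(\lambda)$. Bounded convergence gives the convergence of the sum in $L^2$.

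By Lemma~\ref{lem:annulus} and (P1), $\pi_1^p(\eta n,\rho n)$ has a positive limit for all fixed $0<\eta<\rho$. So to handle $h/\pi_1(n)$ we only need the convergence of
\[
\frac{\pi_1^p(n)}{\pi_1(n)}=\frac{\pi_1^p(n)}{\pi_1^p(\rho n)}\cdot\frac{\pi_1^p(\rho n)}{\pi_1(\rho n)}\cdot\frac{\pi_1(\rho n)}{\pi_1(n)},
\]
where $\rho>0$ is small. By Lemma~\ref{lem:ratio}, the first factor equals
\[
\big(1+O((\eta/\rho)^c)\big)\,\frac{\pi_1^p(\eta n,n)}{\pi_1^p(\eta n,\rho n)}
\]
for every small $\eta$. Hence it converges. The third factor converges by \eqref{eq:ratio}. By (P7), the logarithm of the second factor is at most $C\delta(n)/\delta(\rho n)\le C\rho^c$ in absolute value. Letting $\rho\to0$ completes the proof.\qed

\subsection{Finishing the proof of Theorem~\ref{thm:limit}}

We first identify the centring term.

\begin{lemma}\label{lem:theta}
There is $\vartheta>0$ such that $N\theta(p_n(\lambda))/\sigma(n)\to\vartheta\lambda^{5/36}$ for every regular $\lambda>0$.
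\end{lemma}

A closely related asymptotic formula for $\theta$ appears in \cite{BKN}.

\begin{proof}
By \eqref{eq:window}, $L(p_n(\lambda))\le C_\lambda n$. Proposition~\ref{pro:fixed} for the box $\Lambda_{Tn}$ gives
\[
\big|\E M_T-|\Lambda_{Tn}|\,\theta(p_n(\lambda))\big|\le C_\lambda T\sigma(n),
\]
with $C_\lambda$ independent of $T$. Divide by $T^2\sigma(n)$ and use Proposition~\ref{pro:mass}. All limit points of $N\theta(p_n(\lambda))/\sigma(n)$ lie within $C_\lambda/T$ of $T^{-2}\E\mu_T(\lambda)$. As $T$ is arbitrary, the sequence has a limit $f(\lambda)$. It is positive by (P4).

Let $\lambda,\lambda'>0$ be regular, let $x>(\lambda'/\lambda)^{4/3}$, and put $m=\lfloor n/x\rfloor$. By \eqref{eq:ratio}, $\delta(m)/\delta(n)\to x^{3/4}$. So $p_n(\lambda')\le p_m(\lambda)$ for large $n$. Using \eqref{eq:ratio} again, we get $f(\lambda')\le x^{5/48}f(\lambda)$. Hence $f(\lambda')\le(\lambda'/\lambda)^{5/36}f(\lambda)$. Exchanging $\lambda$ and $\lambda'$ gives equality.
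\end{proof}

Substituting $p=p_n(\lambda)$ in the definition of $S_n$ gives
\[
\frac{S_n}{a(n)}=\int_{-\infty}^\infty F_n(\lambda)\dd\lambda,\qquad
F_n(\lambda)\eqd\frac{\ee^{-|\lambda|\delta(n)}}2\cdot\frac{M(p_n(\lambda))-N\theta(p_n(\lambda))}{\sigma(n)}.
\]
By Proposition~\ref{pro:mass} and Lemma~\ref{lem:theta}, for every regular $\lambda$,
\[
F_n(\lambda)\to\tfrac12\big(\mu(\lambda)-\vartheta\max(\lambda,0)^{5/36}\big)\qquad\text{in }L^2 .
\]
By Proposition~\ref{pro:fixed}, $\|F_n(\lambda)\|_2\le C$ for all $n$ and $\lambda$. So the integrals over any bounded interval converge in $L^2$.

Fix $\eta>0$. By \eqref{eq:window} there is $A$ such that, for large $n$, $|\lambda|>A$ implies $L(p_n(\lambda))\le\eta n$. Proposition~\ref{pro:fixed} and \eqref{eq:intDelta} then give
\[
\int_{|\lambda|>A}\|F_n(\lambda)\|_2\dd\lambda\le C\eta^c .
\]
By Fatou's lemma the limit satisfies the same bound. Thus the integral defining $\cW$ converges absolutely in $L^2$, and $S_n/a(n)\to\cW$ in $L^2$. By \eqref{eq:Sq} all moments converge. Lemma~\ref{lem:reduce} transfers both conclusions to $\cK_n$.\qed

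\subsection{Proof of Theorem~\ref{thm:tail}}\label{sec:tailproof}

(i) Fix $x\ge x_0$ and take $m=n/x$ in Proposition~\ref{pro:tail}. By \eqref{eq:ratio},
\[
b/a(n)\to x^{2-55/48}=x^{41/48}.
\]
So the four bounds of that proposition hold for $\cW-\E\cW$ with $x^{41/48}$ in place of $b$, after adjusting the constants. Taking $x$ to be a suitable multiple of $y^{48/41}$ in each bound gives the claim.

(ii) Consider either lattice. Tightness follows from \eqref{eq:Sq} and Lemma~\ref{lem:reduce}. Let $Z$ be a subsequential limit of $\bar S/a(n)$. By \eqref{eq:Sq} and Theorem~\ref{thm:mom}, $\Var(Z)>0$. By Proposition~\ref{pro:tail} and \eqref{eq:b}, there is $c>0$ such that for large $y$,
\[
\p{Z>y}\le\ee^{-y^{2+c}},\qquad\p{|Z|>y}\le\ee^{-y^{1+c}}.
\]
The first bound shows that $Z$ is not normal. An infinitely divisible variable with a non-zero L\'evy measure satisfies $-\log\p{|Z|>y}=O(y\log y)$ \cite[Theorem 26.1]{Sato}. The second bound excludes this. By Lemma~\ref{lem:reduce}, every subsequential limit of $(\cK_n-\kappa_kN)/a(n)$ is an affine image of such a $Z$.\qed

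\section{Some extensions}\label{sec:ext}

\subsection{A root which can be cut}

In the node version of \cite{CDHS}, the root is cut like any other node and the process ends when the root is deleted. Let $\cK_n^\bullet$ be the number of cuts in this version. Let $G$ be the time of the $k$-th ring of the root. It has the $\mathrm{Gamma}(k)$ distribution and is independent of $S_n$. With $\kappa_k(t)\eqd\int_0^t\theta(\varphi_k(s))\dd s$, we have
\[
\big\|\cK_n^\bullet-\kappa_k(G)N-w_k\iv{G>t_k}S_n\big\|_2=o(a(n)).
\]
To see this, condition on $G=t\ne t_k$. Repeat the proof of Lemma~\ref{lem:reduce} with $w(p)\iv{p>\varphi_k(t)}$ in place of $w(p)$; this function is still continuous at $1/2$. The conditional norm is $O(a(n))$ uniformly in $t$, so dominated convergence applies.

Hence $\cK_n^\bullet/N\inlaw\kappa_k(G)$. This limit has an atom of mass exactly $1/2$ at $\kappa_k$, corresponding to the event $G>t_k$. Conditionally on that event, Theorems~\ref{thm:mom}--\ref{thm:tail} hold for $\cK_n^\bullet$.

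\subsection{Water retention}

Regard $U_v$ as the height of a column placed at $v$. Flood the box and let it drain through the boundary. This is the water retention model of Knecht, Trump, ben-Avraham and Ziff \cite{KTAZ}, who studied it on square cells. The final level $H_v$ at $v$ is the minimum, over all paths from $v$ to the root, of the largest label on the path. The retained volume is $\mathcal V_n\eqd\sum_v(H_v-U_v)$.

Since $\int_0^1M(p)\dd p=\sum_v(1-H_v)$, we have
\[
\mathcal V_n=N\Big(\frac12-\int_0^1\theta(p)\dd p\Big)-S_n-\sum_v\Big(U_v-\frac12\Big).
\]
The last sum is $O(n)$ in every $L^q$. So for hexagonal cells the retained volume has variance $N^{55/48+o(1)}$, and
\[
\frac1{a(n)}\Big(\mathcal V_n-N\Big(\frac12-\int_0^1\theta(p)\dd p\Big)\Big)\inlaw-\cW .
\]

\subsection{Other lattices}

We have not proved convergence on the square lattice, because our argument needs the near-critical scaling limit. We expect the same limit $\cW$, up to a constant factor.

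In $\mathbb Z^d$, the variance of $M(p)$ per node should grow like $|p-p_c|^{-\gamma}$, where $\gamma$ is the susceptibility exponent. Its square root is integrable exactly when $\gamma<2$. In the plane $\gamma=43/18$, while $\gamma<2$ is predicted for $d\ge3$. We therefore conjecture that the $k$-cut number is asymptotically normal, with variance of order $N$, for all $d\ge3$.

\section{Some auxiliary results}\label{sec:aux}

\begin{lemma}\label{lem:growth}
On both lattices, $\pi_4(r,R)\le C(r/R)^{1+c}\pi_1(r,R)$ for $1\le r\le R$.
\end{lemma}

\begin{proof}
On $\Tri$ this follows from \eqref{eq:ratio}, (P2) and Potter's bounds, since $5/4>1+5/48$.

On $\Sq$, the case $q=1$ of \cite[Theorem 1.1]{GM} and self-duality give $\pi_2(r,R)\le C(r/R)^c\pi_1(r,R)^2$; see also \cite{RT}. So it suffices to show that
\begin{equation}\label{eq:garban}
\pi_4(r,R)\le C\,\frac rR\sqrt{\pi_2(r,R)}.
\end{equation}
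The argument is Garban's \cite[Appendix B]{SS}; see \cite{BN} for its history. We repeat it because it is stated there with a power bound in place of $\pi_2$.

We may assume that $r$ and $R/r$ are large. Let $f$ be the indicator of an open left-right crossing of $B(0,R)$ at level $1/2$. Take $J\asymp(R/r)^2$ disjoint boxes $B(z_j,2r)$ in $B(0,R/2)$. Let $A_j^+$ and $A_j^-$ be the events that $B(z_j,2r)\setminus B(z_j,r)$ contains an open circuit and a closed circuit around $z_j$, respectively. The variables
\[
\xi_j\eqd\frac{\iv{A_j^+}}{\p{A_j^+}}-\frac{\iv{A_j^-}}{\p{A_j^-}}
\]
are independent and centred, and they are bounded by (P1).

By Harris's inequality there is a coupling $\omega^-\le\omega^0\le\omega^+$, where $\omega^0$ is unconditioned and $\omega^\pm$ is conditioned on $A_j^\pm$. Suppose that in $\omega^0$ the box $B(z_j,r)$ has open arms to the left and right sides of $B(0,R)$, and closed arms to the top and bottom. Then $f(\omega^+)=1$ and $f(\omega^-)=0$. By arm separation \cite{K87}, this event has probability at least $c\pi_4(r,R)$. Hence $\E[f\xi_j]\ge c\pi_4(r,R)$.

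Determine $f$ by following the percolation interface from a corner. Let $Y_j$ indicate that this exploration examines a node of $B(z_j,2r)$; when it first does so, reveal the whole box. Then $\E Y_j\le C\pi_2(r,R)$. The variable $f(1-Y_j)$ is independent of $\xi_j$, so $\E[f\xi_j]=\E[f\xi_jY_j]$. Adding the $\xi_j$ in the order in which the boxes are revealed gives a martingale. Therefore
\[
cJ\pi_4(r,R)\le\E\Big[f\sum_j\xi_jY_j\Big]\le\Big\|\sum_j\xi_jY_j\Big\|_2\le C\sqrt{J\pi_2(r,R)},
\]
which is \eqref{eq:garban}.
\end{proof}

Moment bounds of the next kind go back to Nguyen \cite{Ng}. We give a short proof.

\begin{lemma}\label{lem:count}
Let $1\le r\le L(p)$ and let $Q$ be a square of side $r$. The number $W$ of nodes $v\in Q$ with $v\esc B(v,r)^c$ satisfies $\|W\|_q\le Cq\sigma(r)$ for all $q\ge1$.
\end{lemma}

\begin{proof}
It suffices to treat integers $q\ge2$. Given $v_1,\dots,v_q\in Q$, let $g(i)\ne i$ be the index of a point nearest to $v_i$. The boxes $B(v_i,|v_i-v_{g(i)}|/3)$ are disjoint. Let $K(u,v)\eqd(1+|u-v|)^{-1/2}$, viewed as a matrix indexed by the nodes of $Q$. By independence, (P2) and (P3), the probability that all $q$ nodes are counted is at most
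\[
\big(Cr^{1/2}\pi_1(r)\big)^q\prod_iK(v_i,v_{g(i)}).
\]

Fix any map $g$ without fixed points, and sum the product over all $v_1,\dots,v_q\in Q$. The row sums of $K$ and its Hilbert--Schmidt norm are at most $Cr^{3/2}$. First sum over the indices which do not lie on a cycle of $g$, starting from the leaves. Each gives a factor of at most $Cr^{3/2}$. A cycle of length $j\ge2$ then gives $\operatorname{tr}K^j\le(Cr^{3/2})^j$. There are at most $q^q$ maps $g$, so $\E W^q\le(Cqr^2\pi_1(r))^q$.
\end{proof}

The next lemma is a form of the circuit argument behind Kesten's incipient infinite cluster \cite{K86}. The last two lemmas concern $\Tri$.

\begin{lemma}\label{lem:ratio}
Let $p\in[1/4,3/4]$ and $8\le4r\le R\le L(p)$. Put $B=B(v,r)$. For a finite set $S\supset B(v,R)$, let $h(S)\eqd\p{v\esc S^c}/\p{B\esc S^c}$. Then, uniformly in $S$,
\[
h(S)=\big(1+O((r/R)^c)\big)\,h(B(v,R)).
\]
\end{lemma}

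\begin{proof}
Let $S'=B(v,R)$, and note that $h(S)=\p{v\esc S^c\mid B\esc S^c}$. We sample three configurations: an unconditioned one $\omega^0$, one $\omega$ conditioned on $B\esc S^c$, and one $\omega'$ conditioned on $B\esc S'^c$. We do so node by node, using one new uniform variable for the three states of each node. By Harris's inequality, each conditional probability of being open is at least $p$. So $\omega\ge\omega^0$ and $\omega'\ge\omega^0$, even if the order of the nodes is chosen adaptively.

Reveal $S\setminus S'$ first. Then explore $S'\setminus B(v,2r)$ from the outside to find the outermost $\omega^0$-open circuit $\gamma$ around $v$, without revealing its interior.

Suppose that $\gamma$ exists, and reveal everything outside it. The circuit is open in $\omega$ and $\omega'$, and the conditioning forces it to be joined to $S^c$ and $S'^c$ respectively. Inside $\gamma$, both configurations are then conditioned only on $B$ being joined to $\gamma$. We may take them equal there, and the two events defining $h(S)$ and $h(S')$ coincide.

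By (P1), $\gamma$ fails to exist with probability at most $C(r/R)^c$. In that case the nodes of $B$ are still unconditioned, so each of the two events has conditional probability at most $\pi_1^p(r)$. Thus $|h(S)-h(S')|\le C(r/R)^c\pi_1(r)$. By (P2) and (P3), $h(S')\ge c\pi_1(r)$.
\end{proof}

At criticality, the last lemma is \cite[Lemma 2.9]{GPS13}, and a near-critical version is used in \cite{BKN}. We prove the form that we need.

\begin{lemma}\label{lem:annulus}
Let $\lambda$ be regular, let $\varepsilon>0$, and let $|z|+\varepsilon<T$. For small real $s$, let $E_n(s)$ be the event that $B(nz,(\varepsilon-s)n)\esc B(0,(T+s)n)^c$ at level $p_n(\lambda)$. Then
\begin{equation}\label{eq:cont}
\lim_{s\downarrow0}\limsup_{n\to\infty}\p{E_n(-s)\setminus E_n(s)}=0,
\end{equation}
and $\iv{E_n(0)}$ converges in probability to a function of $\omega(\lambda)$.
\end{lemma}

\begin{proof}
Scale the plane by $1/n$. Let $\mathcal A_s$ be the annulus between the square of radius $\varepsilon-s$ around $z$ and the square of radius $T+s$ around $0$.

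Suppose that an open path crosses $\mathcal A_{-s}$, but none crosses $\mathcal A_s$. Then the path ends within distance $3s$ of a boundary component of $\mathcal A_s$ to which it is not joined in $\mathcal A_s$. By (P1), the probability that this happens within distance $s^{1/4}$ of a corner is $O(s^c)$. Elsewhere, duality gives a closed arm on each side of the path, in a half-annulus with radii of orders $s$ and $s^{1/4}$. There are $O(1/s)$ possible positions, so by (P6) this has probability $O(s^{1/2})$. This proves \eqref{eq:cont}.

For the second claim we approximate $E_n(0)$ by crossings of finitely many quads. Fix $0<\eta\ll s\ll\varepsilon$. Let $\mathcal B_n$ be the event that the six arms of (P6) go from distance $2\eta$ to distance $s/4$ around some point of $\eta\mathbb Z^2\cap[-2T,2T]^2$. For large $n$,
\[
\p{\mathcal B_n}\le C\eta^{-2}(\eta/s)^{2+c}.
\]
Assume that $E_n(3s)$ holds and $\mathcal B_n$ fails. Among the self-avoiding open paths which realize $E_n(3s)$, choose a path $\gamma$ that can be divided into the fewest pieces of diameter at most $s$. Let $\gamma'$ be a subpath which crosses $\mathcal A_s$. We claim that
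\begin{equation}\label{eq:noloop}
u,v\in\gamma',\ |u-v|\le\eta\quad\Longrightarrow\quad\operatorname{diam}\gamma'[u,v]\le10s .
\end{equation}
Suppose not. Then $u$ and $v$ are not joined by an open path within distance $s/2$ of $u$, since such a shortcut, followed by loop erasure, would reduce the number of pieces. But $\gamma$ supplies two arms from each of $u$ and $v$ to distance $s/2$ from $u$. By duality, two closed arms separate the two pairs. This contradicts the failure of $\mathcal B_n$.

Tile the plane by squares of side $\eta/10$. Suppose that the tiles met by $\gamma'$ contain a circuit around $z$, with corner contacts allowed. Then there are nodes $u_0,\dots,u_j=u_0$ of $\gamma'$ with $|u_{i+1}-u_i|\le\eta$ which form a polygon winding around $z$. By \eqref{eq:noloop}, the argument about $z$ changes by the same amount along $\gamma'$ from $u_i$ to $u_{i+1}$ as along the straight segment. The changes along $\gamma'$ sum to zero, which is a contradiction.

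Hence a chain of tiles that avoids $\gamma'$ joins the two boundary components of $\mathcal A_s$. Removing a thin channel along this chain from $\mathcal A_s$ leaves a quad, with marked sides on the two boundary components, which $\gamma'$ crosses. Only finitely many quads arise in this way, and they do not depend on $n$.

Let $\mathcal G_n$ and $\mathcal G$ be the events that one of these quads belongs to $\omega_n(\lambda)$ and to $\omega(\lambda)$, respectively. We have shown that $E_n(3s)\subset\mathcal G_n\cup\mathcal B_n$. By (T), almost surely,
\[
\limsup_n\mathcal G_n\subset\mathcal G\subset\liminf_nE_n(0).
\]
Therefore
\[
\limsup_n\p{E_n(0)\,\triangle\,\mathcal G}\le\limsup_n\big(\p{E_n(0)\setminus E_n(3s)}+\p{\mathcal B_n}\big).
\]
By \eqref{eq:cont}, the right-hand side is arbitrarily small if we first choose $s$ small and then $\eta$. The second claim follows.
\end{proof}

\begin{thebibliography}{99}\small

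\bibitem{BKN} J. van den Berg, D. Kiss and P. Nolin, Two-dimensional volume-frozen percolation: deconcentration and prevalence of mesoscopic clusters, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 51 (2018), 1017--1084.

\bibitem{BN} J. van den Berg and P. Nolin, On the four-arm exponent for 2D percolation at criticality, arXiv:2008.01606.

\bibitem{BM} J. Bertoin and G. Miermont, The cut-tree of large Galton--Watson trees and the Brownian CRT, \emph{Ann. Appl. Probab.} 23 (2013), 1469--1493.

\bibitem{BCH} G. Berzunza, X. S. Cai and C. Holmgren, The $k$-cut model in deterministic and random trees, \emph{Electron. J. Combin.} 28 (2021), P1.25.

\bibitem{BCKS} C. Borgs, J. T. Chayes, H. Kesten and J. Spencer, The birth of the infinite cluster: finite-size scaling in percolation, \emph{Comm. Math. Phys.} 224 (2001), 153--204.

\bibitem{Bu} F. Burghart, A modification of the random cutting model, arXiv:2111.02968.

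\bibitem{CDHS} X. S. Cai, L. Devroye, C. Holmgren and F. Skerman, $k$-cut on paths and some trees, \emph{Electron. J. Probab.} 24 (2019), no. 53.

\bibitem{CH} X. S. Cai and C. Holmgren, Cutting resilient networks -- complete binary trees, arXiv:1811.05673.

\bibitem{DIMR} M. Drmota, A. Iksanov, M. M\"ohle and U. R\"osler, A limiting distribution for the number of cuts needed to isolate the root of a random recursive tree, \emph{Random Structures Algorithms} 34 (2009), 319--336.

\bibitem{GPS13} C. Garban, G. Pete and O. Schramm, Pivotal, cluster, and interface measures for critical planar percolation, \emph{J. Amer. Math. Soc.} 26 (2013), 939--1024.

\bibitem{GPS18} C. Garban, G. Pete and O. Schramm, The scaling limits of near-critical and dynamical percolation, \emph{J. Eur. Math. Soc.} 20 (2018), 1195--1268.

\bibitem{GM} L. Gassmann and I. Manolescu, Comparison of arm exponents in planar FK-percolation, arXiv:2410.23013.

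\bibitem{H11} C. Holmgren, A weakly 1-stable distribution for the number of random records and cuttings in split trees, \emph{Adv. in Appl. Probab.} 43 (2011), 151--177.

\bibitem{J06} S. Janson, Random cutting and records in deterministic and random trees, \emph{Random Structures Algorithms} 29 (2006), 139--179.

\bibitem{K86} H. Kesten, The incipient infinite cluster in two-dimensional percolation, \emph{Probab. Theory Related Fields} 73 (1986), 369--394.

\bibitem{K87} H. Kesten, Scaling relations for 2D-percolation, \emph{Comm. Math. Phys.} 109 (1987), 109--156.

\bibitem{KL} H. Kesten and S. Lee, The central limit theorem for weighted minimal spanning trees on random points, \emph{Ann. Appl. Probab.} 6 (1996), 495--527.

\bibitem{KTAZ} C. L. Knecht, W. Trump, D. ben-Avraham and R. M. Ziff, Retention capacity of random surfaces, \emph{Phys. Rev. Lett.} 108 (2012), 045703.

\bibitem{LSW} G. F. Lawler, O. Schramm and W. Werner, One-arm exponent for critical 2D percolation, \emph{Electron. J. Probab.} 7 (2002), no. 2.

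\bibitem{MM} A. Meir and J. W. Moon, Cutting down random trees, \emph{J. Austral. Math. Soc.} 11 (1970), 313--324.

\bibitem{Ng} B. G. Nguyen, Typical cluster size for two-dimensional percolation processes, \emph{J. Statist. Phys.} 50 (1988), 715--726.

\bibitem{No} P. Nolin, Near-critical percolation in two dimensions, \emph{Electron. J. Probab.} 13 (2008), 1562--1623.

\bibitem{Pen} M. D. Penrose, A central limit theorem with applications to percolation, epidemics and Boolean models, \emph{Ann. Probab.} 29 (2001), 1515--1546.

\bibitem{RT} R. R. Radhakrishnan and V. Tassion, Strict inequalities for arm exponents in planar percolation, arXiv:2410.23250.

\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{SS} O. Schramm and S. Smirnov, On the scaling limits of planar percolation (with an appendix by C. Garban), \emph{Ann. Probab.} 39 (2011), 1768--1814.

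\bibitem{SW} S. Smirnov and W. Werner, Critical exponents for two-dimensional percolation, \emph{Math. Res. Lett.} 8 (2001), 729--744.

\bibitem{Wang} M. Wang, $k$-cut model for the Brownian continuum random tree, \emph{Electron. Commun. Probab.} 26 (2021).

\bibitem{We} W. Werner, Lectures on two-dimensional critical percolation, arXiv:0710.0856.

\end{thebibliography}

\end{document}
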